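\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}[section]

\newcommand{\RR}{\mathbb{R}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Ind}{\mathbf{1}}
\newcommand{\E}{\mathrm{E}}
\renewcommand{\P}{\mathrm{P}}
\DeclareMathOperator{\co}{co}

\begin{document}

\title{Near Minimaxity of Dirichlet Process Mixtures for Arbitrary Kernels with Applications to \textit{k}-Monotone Densities}
\author{Claude}
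\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Nearly optimal contraction rates for Dirichlet process mixtures have been derived one kernel at a time, each from its own approximation by finite mixtures. We prove a single theorem for all kernels. If the center measure gives polynomial mass to $\LL_1$-balls of kernels, then the expected posterior squared Hellinger loss exceeds the minimax risk of the mixture model by at most a factor of order $\log n$. No differentiability, positivity, boundedness, identifiability or Kullback--Leibler condition is needed, and the factor $\log n$ cannot be improved. The proof rests on an approximation theorem with absolute constants, valid for every family of densities: if the mixtures can be estimated from $n$ observations with accuracy $\epsilon\ge n^{-1/2}$, then each of them is within $O(\epsilon)$ of a mixture with $O(n\epsilon^2)$ components. Up to a factor of at most $\log^2 n$, the same prior adapts to the local minimax risk under unknown support and moment constraints. As an application, we answer a question of Wang and Ghosal on $k$-monotone densities of fractional order. Up to logarithmic factors, the minimax Hellinger rate is $n^{-k/(2k+1)}$ for $k\ge 1/2$ but $n^{-k/2}$ for $k<1/2$, and a Dirichlet process mixture attains it without knowledge of $k$.
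\end{abstract}

\section{Introduction}
\label{sec:intro}

Many nonparametric models consist of the mixtures $g_Q=\int\psi(\cdot,\theta)\,dQ(\theta)$ of a known kernel $\psi$ over an unknown distribution $Q$. Deconvolution and empirical Bayes problems have this form, and so do several shape restrictions. Decreasing densities are scale mixtures of uniform densities, and $k$-monotone densities are scale mixtures of Beta$(1,k)$ densities \cite{BW07}. The standard Bayesian procedure for such a model puts a Dirichlet process prior on $Q$ \cite{Ferguson73,Lo84}. It is defined in the same way for every kernel, and it contains nothing tuned to the difficulty of the problem.

Its theory, in contrast, has been specific to the kernel. The general theorem of Ghosal, Ghosh and van der Vaart \cite{GGV00} reduces a contraction rate to estimates of prior mass and entropy. For mixtures, both are obtained by approximating $g_Q$ by a mixture with few components, and this approximation is constructed afresh in each case. Normal kernels were treated by moment matching in \cite{GV01,GV07,STG13}, beta kernels in \cite{Rousseau10}, uniform kernels in \cite{Salomond14}, and the Laplace kernel by Fourier methods in \cite{GaoV16}. Wang and Ghosal \cite{WG23} used shape-preserving free-knot splines to obtain the rate $(n/\log n)^{-k/(2k+1)}$ for $k$-monotone densities. Further assumptions, such as a positive lower bound on the true density, are usually needed to pass from the Hellinger distance to the Kullback--Leibler divergence. Optimality is then checked against a separately computed minimax rate. For general kernels, there are results on consistency \cite{WuG08} and on Wasserstein contraction \cite{Nguyen13}, but to our knowledge none that compares the posterior with the best possible estimator. See \cite{GV17} for an account of the area.

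This leaves open whether the near optimality seen in the examples is a property of those kernels or of the prior itself. We show that it is a property of the prior. Let $R_n$ be the minimax risk for estimating $g_Q$ in squared Hellinger distance from $n$ observations. Under one mass condition on the center measure, we prove that
\begin{align*}
R_n\le \sup_{Q_0}\E_0\int d_H^2(g_Q,g_{Q_0})\,d\Pi(Q|X_1,\ldots,X_n)\le C\,(R_n+n^{-1})\log n .
\end{align*}
The sample space is general, and the kernel may be discontinuous, unbounded or have a moving support. The value of $R_n$ need not be known. A version with local minimax risks shows that the prior also adapts to features of $Q_0$ that make the problem easier.

The main step reverses the usual reasoning. Instead of deriving a rate of estimation from an approximation, we derive the approximation from the existence of a good estimator. Components of a mixture are removed by random changes of the weights, in directions that $n$ observations cannot detect. If such directions did not exist, or if the changes added up to a large displacement, then no estimator could be good. A second step removes the Kullback--Leibler condition by giving a new atom to each observation that the approximation fits poorly.

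The removal of components uses the partial coloring method of discrepancy theory \cite{Beck81,Spencer85}, in the form of the random walk of Lovett and Meka \cite{LM15}. Discrepancy has been used to sparsify convex combinations in normed spaces; see \cite{RR22}. The closest approximation results that we know are those of Siegel and Xu \cite{SX22} and Li and Siegel \cite{LS24}, who bound the error of sparse approximation in a Hilbert space by entropy numbers of the symmetric convex hull. Their approximants have signed coefficients, whereas we need densities and the Hellinger distance. Best approximation by finite normal mixtures is determined in \cite{MWY24}. For mixtures of a finite dictionary, \cite{CLMQZ26} gives estimation rates in terms of the size of the dictionary, without assumptions on its members.

We apply the results to a question in \cite{WG23}. The kernel for $k$-monotone densities makes sense for every real $k>0$, and it was suggested there that the exponent $k/(2k+1)$ may hold on the whole continuum. We show that it is the minimax exponent for $k\ge1/2$, and that the correct exponent is $k/2$ for $k<1/2$.

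Section~\ref{sec:prelim} contains the approximation theorem. The comparison with the minimax risk is in Section~\ref{sec:rate}, and adaptation is treated in Section~\ref{sec:adapt}. Section~\ref{sec:kmono} deals with $k$-monotone densities, and Section~\ref{sec:summary} lists some remaining questions. The main proofs are in Section~\ref{sec:proofs}, and the lemmas are proved in the appendix.

\section{Preliminaries}
\label{sec:prelim}

All densities are taken with respect to a $\sigma$-finite measure whose $\LL_1$-space is separable. We write $d_H(p,q)=\|\sqrt p-\sqrt q\|_2$ and $K(p,q)=\int p\log(p/q)$. Recall that $d_H^2$ is jointly convex, that $d_H^2(p,q)\le\|p-q\|_1\le 2$, and that $d_H^2(p,q)\le K(p,q)\le\int(p-q)^2/q$. The mutual information of $S$ and $Y$ satisfies $I(S;Y)\le \E K(P_{Y|S},P)$ for every fixed distribution $P$. The Euclidean norm is $|\cdot|$, the set of probability vectors of length $m$ is $\Delta_m$, and $\co(\cK)$ is the set of finite convex combinations of members of $\cK$. The symbols $\lesssim$, $\gtrsim$ and $\asymp$ hide positive constants, and the value of $C$ may change between occurrences.

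\begin{definition}[Minimax risk]
For a class $\cG$ of densities, let
$R_n(\cG)=\inf_{\hat g}\sup_{g\in\cG}\E_g\, d_H^2(\hat g,g)$,
where $\hat g$ ranges over all density estimators based on $n$ independent observations from $g$.
\end{definition}

\begin{definition}[Information form]
Let $g=\sum_{i=1}^Nw_ip_i$ be a convex combination of $N\ge2$ densities with positive weights. For $u\in\RR^N$, put
\begin{align*}
Tu=\sum_{i=1}^Nu_iw_ip_i,\qquad \cI(u)=\int_{\{g>0\}}\frac{(Tu)^2}{g},\qquad V_0=\Big\{u:\sum_{i=1}^Nu_iw_i=0\Big\}.
\end{align*}
Let $\lambda_1\ge\cdots\ge\lambda_{N-1}$ be the eigenvalues of the quadratic form $\cI$ on the Euclidean space $V_0$, with orthonormal eigenvectors $v_1,\ldots,v_{N-1}$.
\end{definition}

Thus $\cI$ is the Fisher information for relative changes of the weights. If $u\in V_0\cap[-1,1]^N$, then $g+Tu$ is again a convex combination of $p_1,\ldots,p_N$, and it is bounded by $2g$. Hence, for $u,u'\in V_0\cap[-1,1]^N$,
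\begin{align}
\label{eq:geom}
d_H^2(g+Tu,g)\le K(g+Tu,g)\le\cI(u),\qquad d_H^2(g+Tu,g+Tu')\ge\cI(u-u')/8 .
\end{align}
The next two lemmas describe the two possibilities for a mixture. Many large eigenvalues make estimation hard. Many small eigenvalues give a large subspace in which components can be deleted cheaply, since $u_i=-1$ deletes $p_i$.

\begin{lemma}
\label{lem:lower}
Let $m=\lceil N/10\rceil$ and $0<\lambda\le\min(\lambda_m,1/n)$. For an absolute constant $c_0>0$,
\begin{align*}
R_n\big(\{g+Tu:\ u\in V_0\cap[-1,1]^N,\ \cI(u)\le N\lambda\}\big)\ge c_0N\lambda .
\end{align*}
\end{lemma}

\begin{lemma}
\label{lem:color}
Let $V$ be a subspace of $\{u\in\RR^N:\sum_iu_i=0\}$ with $\dim V\ge3N/4$. There is a random vector $U$ with mean zero and finitely many values, all in $V\cap[-1,1]^N$, such that at least $N/6$ of its coordinates equal $-1$ and $\E e^{\langle v,U\rangle}\le e^{24|v|^2}$ for every $v\in\RR^N$.
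\end{lemma}

They lead to a Carath\'eodory theorem in which the statistical quantity $n\epsilon^2$ plays the role of the dimension.

\begin{theorem}[Estimability implies sparse approximation]
\label{thm:sparse}
There is an absolute constant $C_0$ with the following property. Let $\cK$ be any set of densities, let $g_0$ belong to the $\LL_1$-closure of $\co(\cK)$, and let $\epsilon\ge n^{-1/2}$. If
\begin{align}
\label{eq:local}
R_n\big(\{g\in\co(\cK):d_H(g,g_0)\le C_0\epsilon\}\big)\le\epsilon^2,
\end{align}
then some convex combination $g^*$ of at most $C_0n\epsilon^2$ members of $\cK$ satisfies $d_H(g^*,g_0)\le C_0\epsilon$.
\end{theorem}

In particular, one may always take $\epsilon^2=\max\{R_n(\co(\cK)),1/n\}$. No logarithmic factor is lost. For example, normal location mixtures over a bounded interval have $R_n\asymp\log n/(n\log\log n)$ \cite{PW21,CW26}. The theorem then gives $O(\log n/\log\log n)$ components, which is the smallest possible order at this accuracy by \cite{MWY24}.

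\section{Posterior Contraction Rates}
\label{sec:rate}

Let $\Theta$ be a standard Borel space, and let $\psi(x,\theta)$ be jointly measurable with each $\psi_\theta=\psi(\cdot,\theta)$ a density. The model $\cM$ consists of $g_Q=\int\psi_\theta\,dQ(\theta)$ for all probability measures $Q$ on $\Theta$. Given $a>0$ and a probability measure $H$ on $\Theta$, the prior $\Pi$ on $Q$ is either of the following.
\begin{itemize}
\item[DP:] $Q$ is a Dirichlet process with precision $a$ and center measure $H$.
\item[FM:] $Q=\sum_{j=1}^JW_j\delta_{\theta_j}$, where $J-1$ is Poisson with mean $a$ and, given $J$, the weights are uniform on $\Delta_J$ and the $\theta_j$ are independent draws from $H$, independent of the weights.
\end{itemize}
All results below hold for both priors. The data $\bX_n=(X_1,\ldots,X_n)$, $n\ge2$, are independent with density $g_0$ and distribution $P_0$. We measure the performance of the posterior by
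\begin{align*}
r_n(g_0)=\E_0\int d_H^2(g_Q,g_0)\,d\Pi(Q|\bX_n).
\end{align*}
Where the marginal likelihood vanishes, the posterior may be defined arbitrarily. By Markov's inequality, the posterior contracts at $g_0$ at the rate $\sqrt{r_n(g_0)}$. By convexity, the posterior mean of $g_Q$ has risk at most $r_n(g_0)$, so $R_n(\cG)\le\sup_{g_0\in\cG}r_n(g_0)$ for every class $\cG$.

Write $B(\theta,\delta)=\{\theta':\|\psi_{\theta'}-\psi_\theta\|_1\le\delta\}$. Our only assumption is that, for some $D<\infty$,
\begin{itemize}
\item[(C1)] $H(B(\theta,\delta))\ge(\delta/2)^D$ for all $\theta\in\Theta$ and $0<\delta\le1$.
\end{itemize}

\begin{theorem}[Near minimaxity for every kernel]
\label{thm:main}
Under Condition (C1), there is a constant $C$, depending only on $a$ and $D$, such that for every $n\ge2$,
\begin{align*}
R_n(\cM)\le\sup_{g_0\in\cM}r_n(g_0)\le C\,\{R_n(\cM)+n^{-1}\}\log n .
\end{align*}
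\end{theorem}

Unless $\cM$ is a single density, Lemma~\ref{lem:lower} with $N=2$ gives $R_n(\cM)\ge 2c_0/n$ for large $n$, so the term $n^{-1}$ can then be dropped.

Condition (C1) holds when $\Theta$ is a convex body in $\RR^d$, the density of $H$ is bounded away from zero, and $\theta\mapsto\psi_\theta$ is H\"older continuous in $\LL_1$ of some positive order. On compact parameter ranges, this covers normal, Laplace, gamma and Poisson kernels, uniform densities on translates or dilates of a convex body, and kernels with integrable power singularities. More generally, a suitable $H$ exists whenever $\{\psi_\theta\}$ has polynomial covering numbers in $\LL_1$: one can give mass $2^{-j}$ to the uniform distribution on a minimal $2^{-j}$-net.

The logarithmic factor is of the exact order.

\begin{proposition}[Sharpness]
\label{prop:sharp}
There are a kernel and a center measure satisfying (C1) such that
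\begin{align*}
\limsup_{n\to\infty}\frac{\sup_{g_0\in\cM}r_n(g_0)}{\{R_n(\cM)+n^{-1}\}\log n}>0 .
\end{align*}
\end{proposition}

\section{Adaptation to the Mixing Distribution}
\label{sec:adapt}

Condition (C1) forces the family of kernels to be totally bounded. For larger families, one needs some restriction on $Q_0$ to get a uniform rate, and the prior should not depend on that restriction. Even in the totally bounded case, a particular $Q_0$ may be much easier than the worst one. We therefore replace (C1) by a summability condition of the type used in \cite{GV07,WLP07}.
\begin{itemize}
\item[(C2)] For each $0<\delta\le1$, there is a countable measurable partition $\{E_i\}$ of $\Theta$ such that each set $\{\psi_\theta:\theta\in E_i\}$ has $\LL_1$-diameter at most $\delta$, and $\sum_i\sqrt{H(E_i)}\le(2/\delta)^D$.
\end{itemize}
A packing argument shows that (C1) implies (C2) with $3D$ in place of $D$. Put
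\begin{align*}
\Theta_{n,D}=\{\theta:H(B(\theta,n^{-2}))\ge n^{-D}\},\qquad g_H=\int\psi_\theta\,dH(\theta).
\end{align*}
In the next result, $g_0$ need not be a mixture.

\begin{theorem}[Oracle inequality]
\label{thm:oracle}
Assume (C2), and let $g_0$ be any density with
\begin{align}
\label{eq:tail}
P_0(g_0>2n^Dg_H)\le4n^{-2}.
\end{align}
Let $g^*$ be a mixture with $N$ support points, all in $\Theta_{n,D}$, and let $\kappa\ge N+n\,d_H^2(g_0,g^*)$. Then, with $C$ depending only on $a$ and $D$,
\begin{align*}
r_n(g_0)\le C\,\frac{\kappa}{n}\,\frac{\log^2n}{\log(1+\kappa)} .
\end{align*}
\end{theorem}

By Lemma~\ref{lem:evidence} below, \eqref{eq:tail} holds whenever $g_0=g_{Q_0}$ with $Q_0(\Theta_{n,D})\ge1-n^{-2}$.

For a measurable function $\phi:\Theta\to[0,\infty]$, let $\cM_\phi=\{g_Q:\int\phi\,dQ\le1\}$. This describes a moment constraint and, since $\phi$ may be infinite, also a constraint on the support.

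\begin{theorem}[Adaptation to the local minimax risk]
\label{thm:adapt}
Assume (C2), and let $\phi$ be any function as above such that
\begin{align}
\label{eq:phi}
H(B(\theta,\delta))\ge\Big(\frac{\delta}{2+\phi(\theta)}\Big)^D\quad\text{for all }\theta\in\Theta,\ 0<\delta\le1 .
\end{align}
If $g_0\in\cM_\phi$ and $\epsilon\ge n^{-1/2}$ satisfy
$R_n(\{g\in\cM_\phi:d_H(g,g_0)\le C_0\epsilon\})\le\epsilon^2$,
then, with $C$ depending only on $a$ and $D$,
\begin{align*}
r_n(g_0)\le C\epsilon^2\,\frac{\log^2n}{\log(1+n\epsilon^2)} .
\end{align*}
\end{theorem}

The prior depends on neither $\phi$ nor $\epsilon$. It thus competes with an estimator that is told the support of $Q_0$, a bound on one of its moments, and a Hellinger ball of radius $C_0\epsilon$ containing $g_0$. The loss is a factor of order at most $\log^2n$, and of order $\log n$ when $n\epsilon^2$ grows like a power of $n$.

\section{Applications to \textit{k}-Monotone Densities}
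\label{sec:kmono}

For real $k>0$ and $0<\theta\le1$, let $\psi_k(x,\theta)=(k/\theta)(1-x/\theta)^{k-1}\Ind\{0<x<\theta\}$. Following the proposal in \cite{WG23}, call a density on $(0,1)$ $k$-monotone if it is a convex combination of the densities $\psi_j(\cdot,1)$, for integers $1\le j\le k$, and a mixture $\int\psi_k(\cdot,\theta)\,dQ(\theta)$. For integer $k$, this is the usual notion. Fix $0<s\le1$ and $B\ge3$, and let $\cD^k_{s,B}$ consist of such densities with $\int\theta^{-s}dQ(\theta)\le B$. Every bounded $k$-monotone density belongs to $\cD^k_{1,B}$ for some $B$. Members of $\cD^k_{s,B}$ may vanish on an interval, and they may be unbounded if $s<1$ or $k<1$.

To adapt to $k$, we mix over the pair $(k,\theta)$. Fix any $k_*\in(0,1]$ and take $\Theta=[k_*,\infty)\times(0,1]$. Under $H$, let $k-k_*$ be standard exponential, and let $\theta$ be independent of it and uniform.

\begin{theorem}[Rates for every real order]
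\label{thm:kmono}
Let $k\ge k_*$ and $\alpha_k=\min\{k,2k/(2k+1)\}$. If $k\ne1/2$, then
\begin{align*}
n^{-\alpha_k}\lesssim R_n(\cD^k_{s,B})\le\sup_{g_0\in\cD^k_{s,B}}r_n(g_0)\lesssim n^{-\alpha_k}\log n ,
\end{align*}
with constants depending only on $k,k_*,s,B$ and $a$. For $k=1/2$, the same holds with $\log^2n$ in place of $\log n$.
\end{theorem}

For integer $k$, the power of $\log n$ is slightly larger than in \cite{WG23}, but we do not need the positive uniform component or the bounded $(k-1)$-th derivative assumed there. For $k<1/2$, no estimator attains the Hellinger rate $n^{-k/(2k+1)}$ over the class. The change occurs where the kernel ceases to be square integrable.

\section{Summary, conclusions and further directions}
\label{sec:summary}

For any family of densities, the minimax risk of its mixtures controls how many components are needed to approximate them. As a result, a Dirichlet process mixture with a center measure satisfying (C1) is minimax up to a factor $\log n$ for every kernel. A risk bound for any estimator, however obtained, therefore yields a posterior contraction rate.

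The results concern the mixture density in the Hellinger distance. They make no claim of optimality for the mixing distribution, for pointwise loss, or for functionals such as the proportion of null hypotheses in multiple testing. We have not determined whether the second logarithmic factor in Theorem~\ref{thm:adapt} is needed for nearly parametric rates. It would also be interesting to know for which kernels the nonparametric maximum likelihood estimator is nearly minimax. Some restriction is necessary, because for the kernel $\psi_k$ with $k<1$ the likelihood is unbounded.

\section{Proofs}
\label{sec:proofs}

\subsection{Proof of the approximation theorem}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
Define the absolute constants
\begin{align*}
A=\max(14,2/c_0),\qquad C_1=\sqrt{96A}\sum_{t\ge1}\{t(5/6)^{t-1}\}^{1/2},\qquad C_0=\max\{A,2(C_1+3)\}.
\end{align*}
Put $r=C_0\epsilon/2$, so that $\sqrt A\,\epsilon\le r$, and put $N_t=(6/5)^tAn\epsilon^2$. Let $\cB$ be the ball of radius $2r$ in \eqref{eq:local}.

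\emph{Step 1: one reduction.}
Let $g$ be a convex combination of $N>N_0$ members of $\cK$, with positive weights and $d_H(g,g_0)\le r$. Put $m=\lceil N/10\rceil$ and $\lambda=A\epsilon^2/N\le1/n$. We claim that $\lambda_m<\lambda$. Otherwise Lemma~\ref{lem:lower} applies. By \eqref{eq:geom}, the family in that lemma lies within $\sqrt{N\lambda}\le r$ of $g$, hence in $\cB$. Then $R_n(\cB)\ge c_0A\epsilon^2\ge2\epsilon^2$, contrary to \eqref{eq:local}.

Let $V$ consist of the vectors in $V_0$ orthogonal to $v_1,\ldots,v_{m-1}$ and to $(1,\ldots,1)$. Since $N\ge14$, we have $\dim V\ge N-m-1\ge3N/4$. Moreover,
\begin{align}
\label{eq:small}
\cI(u)\le A\epsilon^2|u|^2/N,\qquad u\in V .
\end{align}
Take $U$ from Lemma~\ref{lem:color}. The random mixture $g+TU$ has mean $g$ and at most $5N/6$ components. Also $K(g+TU,g)\le A\epsilon^2$, so it belongs to $\cB$.

\emph{Step 2: iteration.}
Choose a member of $\co(\cK)$ within $\epsilon$ of $g_0$. For some $M$ it has at most $N_M$ components; call it $q_M$. Define $q_{t-1}$ for $t=M,\ldots,1$ as follows, writing $T_t$ and $\cI_t$ for the operator and the form attached to $q_t$. If $d_H(q_t,g_0)\le r$ and $q_t$ has more than $N_{t-1}$ components, draw $U_t$ as in Step~1 and set $q_{t-1}=q_t+T_tU_t$. Otherwise set $U_t=0$ and $q_{t-1}=q_t$.

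The process has finitely many paths, and all $q_t$ lie in $\cB$. A path whose distance from $g_0$ exceeds $r$ never moves again. Hence, on the event $\{d_H(q_0,g_0)\le r\}$, downward induction shows that each $q_t$ has at most $N_t$ components. Since $N_0\le C_0n\epsilon^2$, it suffices to prove that
\begin{align}
\label{eq:goal}
\E\,d_H^2(q_0,g_0)\le r^2 .
\end{align}

Let $\cH_t=\sigma(U_M,\ldots,U_{t+1})$, so that $\E(q_0|\cH_t)=q_t$. Write $\log(q_0/q_t)=\sum_{j=1}^t\log(q_{j-1}/q_j)$ on $\{q_0>0\}$, and condition on $\cH_{j-1}$ in the $j$-th term. All terms are integrable because $q_{j-1}\le2q_j$, and we get
\begin{align}
\label{eq:klsum}
\E K(q_0,q_t)=\sum_{j=1}^t\E K(q_{j-1},q_j)\le tA\epsilon^2 .
\end{align}
As $M$ is not bounded, this alone does not give \eqref{eq:goal}.

\emph{Step 3: the reductions cannot be detected.}
Given the whole path, let $Y$ be a sample of size $n$ from $q_0$. By \eqref{eq:klsum},
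\begin{align*}
I(U_t;Y|\cH_t)\le I(U_M,\ldots,U_1;Y|\cH_t)\le n\,\E K(q_0,q_t)\le tN_0 .
\end{align*}
Let $\bar U_t=\E(U_t|\cH_t,Y)$. Let $K_t$ be the Kullback--Leibler divergence of the law of $U_t$ given $(\cH_t,Y)$ from its law given $\cH_t$, so that $\E K_t=I(U_t;Y|\cH_t)$. The Donsker--Varadhan inequality and Lemma~\ref{lem:color} give $\langle v,\bar U_t\rangle\le K_t+24|v|^2$ for all $v$. The choice $v=\bar U_t/48$ yields $|\bar U_t|^2\le96K_t$.

If no reduction is made at step $t$, then $\bar U_t=0$. Otherwise $\bar U_t$ lies in the set $V\cap[-1,1]^N$ of that step, and $N>N_{t-1}$. Thus \eqref{eq:small} gives
\begin{align*}
\E\,\cI_t(\bar U_t)\le\frac{A\epsilon^2}{N_{t-1}}\,96\,tN_0=96A\epsilon^2\,t(5/6)^{t-1}.
\end{align*}
Put $\hat q_t=\E(q_t|Y)$. Then $\hat q_{t-1}=\E(q_t+T_t\bar U_t|Y)$, so joint convexity and \eqref{eq:geom} imply
\begin{align*}
\E\,d_H^2(\hat q_{t-1},\hat q_t)\le\E\,d_H^2(q_t+T_t\bar U_t,q_t)\le\E\,\cI_t(\bar U_t).
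\end{align*}
Since $\hat q_M=q_M$, Minkowski's inequality gives $\{\E\,d_H^2(\hat q_0,q_M)\}^{1/2}\le C_1\epsilon$.

\emph{Step 4: the endpoint can be estimated.}
Let $q_0'$ be a conditionally independent copy of $q_0$ given $Y$. For every estimator $\hat g$, convexity and the triangle inequality give
\begin{align*}
\E\,d_H^2(q_0,\hat q_0)\le\E\,d_H^2(q_0,q_0')\le4\,\E\,d_H^2(q_0,\hat g(Y)).
\end{align*}
As $q_0\in\cB$, the left side is at most $4R_n(\cB)\le4\epsilon^2$. Together with Step~3 and $d_H(q_M,g_0)\le\epsilon$, this shows that $\{\E\,d_H^2(q_0,g_0)\}^{1/2}\le(2+C_1+1)\epsilon\le r$, which is \eqref{eq:goal}.
\end{proof}

\subsection{Proof of the posterior bounds}

Under either prior, we can write $Q=\sum_{j\ge1}W_j\delta_{\theta_j}$, where the $\theta_j$ are independent with law $H$ and independent of the weights. For DP we use the stick-breaking weights, and for FM we set $W_j=0$ for $j>J$. We regard $\Pi$ as the law of $(W_j,\theta_j)_{j\ge1}$, and define
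\begin{align*}
J_n=\min\Big\{j:\sum_{i>j}W_i\le\frac1n\Big\},\qquad\Lambda=\prod_{i=1}^n\frac{g_Q(X_i)}{g_0(X_i)},\qquad Z=-\log\int\Lambda\,d\Pi .
\end{align*}
In this subsection, constants depend only on $a$ and $D$. We use three lemmas.

\begin{lemma}
\label{lem:weights}
(i) If $m\le2n$ and $\pi\in\Delta_m$, then $\Pi(W_j\ge(1-1/n)\pi_j\text{ for all }j\le m)\ge n^{-Cm}$.
(ii) For $z\ge1$, $\int z^{J_n}d\Pi\le n^{Cz}$.
\end{lemma}

\begin{lemma}
\label{lem:evidence}
Let $\Omega=\{g_0(X_i)\le2n^Dg_H(X_i)\text{ for all }i\le n\}$.
(i) If $g^*$ is a mixture with $N\le n$ support points in $\Theta_{n,D}$ and $\kappa\ge N+n\,d_H^2(g_0,g^*)$, then $\E_0(Z_+\Ind_\Omega)\le C\kappa\log n$.
(ii) If $g_0=g_{Q_0}$ and $Q_0(\Theta_{n,D})\ge1-n^{-2}$, then \eqref{eq:tail} holds.
\end{lemma}

Note that \eqref{eq:tail} implies $\P_0(\Omega^c)\le4/n$.

\begin{lemma}
\label{lem:test}
Let $\{A_l\}$ be a countable measurable partition of the domain of $\Pi$, such that on each $A_l$ the density $g_Q$ stays in a Hellinger ball of radius $\eta$. Let $b_l\ge0$ satisfy $\sum_le^{-b_l/2}\sqrt{\Pi(A_l)}\le1$. Then, for any event $\Omega$,
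\begin{align*}
r_n(g_0)\le8\eta^2+2\P_0(\Omega^c)+\frac4n+\frac2n\,\E_0\Big[\Ind_\Omega\Big\{Z_++\sum_lb_l\,\Pi(A_l|\bX_n)\Big\}\Big].
\end{align*}
\end{lemma}

We also use the volume bound that the unit ball of $\ell_1^j$ splits into at most $(5n)^j$ sets of $\ell_1$-diameter at most $1/n$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Only the upper bound needs proof. Let $\epsilon^2=\max\{R_n(\cM),1/n\}$ and $N=\lfloor C_0n\epsilon^2\rfloor$. Since $r_n\le2$, we may assume that $N\le n$.

By (C1), a set of kernels at mutual $\LL_1$-distances greater than $\delta\le1$ has at most $(4/\delta)^D$ members. Hence $\cK=\{\psi_\theta:\theta\in\Theta\}$ has a $\delta$-net of that size. In particular, $\cM$ lies in the closure of $\co(\cK)$. By Theorem~\ref{thm:sparse}, every member of $\cM$ is within $C_0\epsilon$ of a mixture with at most $N$ components.

Discretizing the kernels and the weights of these mixtures at scale $1/n$, we cover $\cM$ by at most $L=\{5n(4n)^D\}^N$ Hellinger balls of radius $\eta=C_0\epsilon+\sqrt{2/n}$. Lemma~\ref{lem:test} applies to the resulting partition with $b_l=2\log L\le Cn\epsilon^2\log n$.

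Next, (C1) gives $\Theta_{n,3D}=\Theta$. Apply Lemma~\ref{lem:evidence} with $3D$ in place of $D$, with the sparse approximation of $g_0$ as $g^*$, and with $\kappa=(C_0+C_0^2)n\epsilon^2$. This gives $\P_0(\Omega^c)\le4/n$ and $\E_0(Z_+\Ind_\Omega)\le Cn\epsilon^2\log n$. Hence $r_n(g_0)\le C\epsilon^2\log n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:oracle}]
The function $\kappa/\log(1+\kappa)$ is increasing and $r_n\le2$, so we may assume that $\kappa\le n$. As in \cite{STG13}, we truncate the series for $Q$. Partition the domain of $\Pi$ according to the value $j$ of $J_n$, the cells containing $\theta_1,\ldots,\theta_j$ in the partition of (C2) with $\delta=1/n$, and the cell of $\ell_1$-diameter $1/n$ containing $(W_1,\ldots,W_j)$.

Two mixtures in the same part differ by at most $4/n$ in $\LL_1$, so we can take $\eta^2=4/n$. The sum of $\sqrt{\Pi(A_l)}$ over the parts with $J_n=j$ is at most $\{5n(2n)^D\}^j$, so we can take $b_l=2j\log\{10n(2n)^D\}$ on those parts. Lemmas~\ref{lem:evidence} and~\ref{lem:test} now give
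\begin{align}
\label{eq:viaJ}
r_n(g_0)\le\frac{C\log n}{n}\big\{\kappa+\E_0[\Ind_\Omega\,\E(J_n|\bX_n)]\big\}.
\end{align}
By Jensen's inequality, for $z>1$,
\begin{align}
\label{eq:J}
\E(J_n|\bX_n)\log z\le Z+\log\int z^{J_n}\Lambda\,d\Pi .
\end{align}
Since $\E_0\Lambda\le1$, Lemma~\ref{lem:weights}(ii) shows that $\E_0\log(1+\int z^{J_n}\Lambda\,d\Pi)\le Cz\log n$. With $z=1+\kappa$, we obtain $\E_0[\Ind_\Omega\E(J_n|\bX_n)]\le C\kappa\log n/\log(1+\kappa)$. Substitute this into \eqref{eq:viaJ} and use $\log(1+\kappa)\le2\log n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:adapt}]
Let $\cK$ consist of the densities $g_Q$ for which $\int\phi\,dQ\le1$ and $Q$ has at most two support points. Clearly $\co(\cK)\subset\cM_\phi$. We check that $g_0=g_{Q_0}$ is in the closure of $\co(\cK)$.

By separability, $\Theta$ has a finite partition with one cell of $Q_0$-mass at most $\delta$, such that the kernels in each other cell have $\LL_1$-diameter at most $\delta$. Move the mass of each cell to a point of it where $\phi$ does not exceed its $Q_0$-average over the cell. This preserves the constraint and changes the mixture by at most $3\delta$ in $\LL_1$. The resulting weights lie in the intersection of a simplex and a half-space, whose vertices have at most two nonzero coordinates. So the new mixture is in $\co(\cK)$.

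Theorem~\ref{thm:sparse} now yields $Q^*$ with at most $2C_0n\epsilon^2$ support points, $\int\phi\,dQ^*\le1$, and $d_H(g_{Q^*},g_0)\le C_0\epsilon$. By \eqref{eq:phi}, $\{\phi\le n^2\}\subset\Theta_{n,5D}$. By Markov's inequality, both $Q_0$ and $Q^*$ give mass at least $1-n^{-2}$ to $\{\phi\le n^2\}$. Thus \eqref{eq:tail} holds with $5D$ in place of $D$, and conditioning $Q^*$ on this set changes $g_{Q^*}$ by at most $2n^{-2}$ in $\LL_1$. Apply Theorem~\ref{thm:oracle} with $5D$ and with $\kappa$ a sufficiently large absolute multiple of $n\epsilon^2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
Let $e_1,e_2,\ldots$ be the Rademacher functions on $[0,1]$. Split the positive integers into blocks $S_l$ of sizes $N_l=2^{3^l}$, $l\ge1$. On $\Theta=\{0,1,2,\ldots\}$, define $\psi_0=1$ and $\psi_i=1+e_i/N_l$ for $i\in S_l$. Put $H(\{i\})=N_l^{-2}$ for $i\in S_l$, and give the remaining mass, which exceeds $1/2$, to $0$. The ball $B(i,\delta)$ contains $0$ if $\delta\ge1/N_l$, and $H(\{i\})>\delta^2$ otherwise. Hence (C1) holds with $D=2$. All mixtures take values in $[7/8,9/8]$, so $d_H$ is equivalent to the $\LL_2$-distance.

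Let $l$ be large, $N=N_l$ and $n=\lceil N^4(\log N)/10\rceil$. Estimate the coefficients in the first $l$ blocks, which number at most $2N$, by sample means, and project onto the $\LL_2$-closure of $\cM$. The omitted coefficients have sum of squares at most $N_{l+1}^{-2}=N^{-6}$. Therefore $R_n(\cM)\lesssim N/n$.

Now take $Q_0$ uniform on $S_l$, so that $K(g_0,1)\le\|g_0-1\|_2^2=N^{-3}$. By Lemma~\ref{lem:weights}(i), the event $\{\theta_1=0,\ W_1\ge1-1/n\}$ has prior probability at least $n^{-C}$, and on it $g_Q\ge1-1/n$. Hence $\E_0Z\le C\log n+nN^{-3}$. Taking expectations in \eqref{eq:J} with $z=\sqrt N$ gives
\begin{align*}
\E_0\E(J_n|\bX_n)\le N/5+C\sqrt N\le N/2 .
\end{align*}
At least $N-J_n$ indices $i\in S_l$ have $Q(\{i\})\le1/n\le1/(2N)$, so $\|g_Q-g_0\|_2^2\ge(N-J_n)/(4N^4)$. It follows that $r_n(g_0)\gtrsim N^{-3}\asymp(N/n)\log n$.
\end{proof}

\subsection{Proof of the rates for \textit{k}-monotone densities}

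Constants may now also depend on $k,k_*,s$ and $B$. The substitution $y=-\log x$, $t=-\log\theta$ preserves Hellinger distances and turns $\psi_k(x,\theta)$ into the location kernel $f(y-t)$, where
\begin{align}
\label{eq:f}
f(u)=ke^{-u}(1-e^{-u})^{k-1}\Ind\{u>0\}.
\end{align}

\begin{lemma}
\label{lem:kapprox}
Put $\gamma=2k$ for $k\ge1/2$ and $\gamma=k/(1-k)$ for $k<1/2$. Let $Q$ be a distribution on $[0,\infty)$ with $\int e^{st}dQ(t)\le B$, and let $N\ge2$. There is a distribution $Q_N$ with at most $CN$ support points, all in $[0,C\log N]$, such that $d_H^2(f*Q,f*Q_N)\lesssim N^{-\gamma}$ if $k\ne1/2$. For $k=1/2$, the bound is $N^{-1}\log^2N$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:kmono}]
\emph{Upper bound.}
For $k<k'$ we have $\psi_k(\cdot,\theta)\ge(k/k')\psi_{k'}(\cdot,\theta)$. Let $\theta<\theta'$. If $k\ge1$, then $\psi_k(\cdot,\theta')\ge(\theta/\theta')\psi_k(\cdot,\theta)$. If $k<1$, then $\psi_k(\cdot,\theta')$ exceeds $\psi_k(\cdot,\theta)$ only on $[\theta,\theta')$, where its mass is $(1-\theta/\theta')^k$. Consequently, throughout $\Theta$,
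\begin{align*}
\|\psi_k(\cdot,e^{-t})-\psi_{k'}(\cdot,e^{-t'})\|_1\le2|k-k'|/k_*+2|t-t'|^{k_*}.
\end{align*}
Thus a square of side $h=(k_*\delta/4)^{1/k_*}$ in the coordinates $(k,t)$ has $\LL_1$-diameter at most $\delta$. Under $H$, the variables $k-k_*$ and $t$ are independent standard exponentials. A grid of such squares has $\sum_i\sqrt{H(E_i)}\lesssim1/h$, which proves (C2). Also, the $\delta$-ball about $(k,t)$ has mass at least $h^2e^{-k-t-2}$.

Now fix $k$. For any constant $c$, the parameters $(k',t)$ with $k'\le k$ and $t\le c\log n$ therefore lie in $\Theta_{n,D}$, for some $D$ not depending on $n$. For large $c$, the moment bound gives $Q(t>c\log n)\le n^{-2}$, so \eqref{eq:tail} holds by Lemma~\ref{lem:evidence}(ii). Keep the components $\psi_j(\cdot,1)$ of $g_0$, and approximate the remaining one by Lemma~\ref{lem:kapprox} with $N\asymp n^{1/(1+\gamma)}=n^{1-\alpha_k}$. For $k=1/2$, take $N\asymp\sqrt n\log n$ instead. Theorem~\ref{thm:oracle} applies with $\kappa\asymp N$ and gives the upper bound.

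\emph{Lower bound.}
Since $B\ge3$, the class contains all mixtures over $t\in[0,1]$. We apply Lemma~\ref{lem:lower} twice, with weights $w_i=1/N$.

First let $p_i$ be the convolution of $f$ with the uniform density on $I_i=((i-1)/N,i/N]$. Then $g=f*\Ind_{[0,1]}\le1$ and $Tu=f*h_u$, where $h_u=\sum_iu_i\Ind_{I_i}$. The Fourier transforms satisfy
\begin{align*}
|\hat f(\omega)|=\Big|\frac{\Gamma(k+1)\Gamma(1+\mathrm i\omega)}{\Gamma(k+1+\mathrm i\omega)}\Big|\asymp(1+|\omega|)^{-k},\qquad
|\hat h_u(\omega)|\ge\frac{2}{\pi N}\Big|\sum_ju_je^{-\mathrm i\omega j/N}\Big|,
\end{align*}
the second for $|\omega|\le\pi N$. Plancherel's identity gives $\cI(u)\ge\|f*h_u\|_2^2\gtrsim N^{-2k-1}|u|^2$. With $N=\lceil n^{1/(2k+1)}\rceil$, Lemma~\ref{lem:lower} yields $R_n\gtrsim N/n\asymp n^{-2k/(2k+1)}$.

Next let $k<1$ and $p_i=f(\cdot-i/N)$. Now $f$ decreases from $\infty$ to $0$ on $(0,\infty)$. Define $\eta$ by $f(\eta)=4N$. Then $\eta\le1/(4N)$ and $\eta\asymp N^{-1/(1-k)}$. For $0<z<\eta$, we have $\sum_{j\ge1}f(z+j/N)\le N\le f(z)/4$. Hence $g(z+i/N)\le5f(z)/(4N)$, and Young's inequality for convolutions of sequences gives
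\begin{align*}
\Big\{\sum_{i=1}^N(Tu)^2(z+i/N)\Big\}^{1/2}\ge\frac{3f(z)}{4N}\,|u| .
\end{align*}
Integrating over $z$, we find $\cI(u)\ge\frac9{20N}|u|^2\int_0^\eta f\ge\eta|u|^2$. With $N=\lceil n^{1-k}\rceil$, Lemma~\ref{lem:lower} yields $R_n\gtrsim N/n\asymp n^{-k}$.
\end{proof}

\section*{Appendix: Proofs of the auxiliary results}

\begin{proof}[Proof of Lemma~\ref{lem:lower}]
Bounded relative perturbations of a mixing distribution are also used for lower bounds in \cite{PW21}. Here we put a conditioned normal prior on them.

For $z\in\RR^m$, let $u(z)=\sum_{j\le m}(\lambda/\lambda_j)^{1/2}z_jv_j$, so that $\cI(u(z))=\lambda|z|^2$. Let $F=\{z:|z|^2\le2m,\ u(z)\in[-1,1]^N\}$. Since $2m\le N$, the densities $g_z=g+Tu(z)$, $z\in F$, belong to the stated family.

Under the standard normal law on $\RR^m$, each coordinate of $u(z)$ has variance at most one. So $F$ is the intersection of a ball and $N$ slabs, each of probability at least $1/2$. The Gaussian correlation inequality \cite{Royen14} states that the probability of an intersection of symmetric closed convex sets is at least the product of their probabilities. Hence $F$ has probability at least $2^{-N-1}\ge2^{-11m}$. Let $\xi$ be standard normal conditioned on $F$, and let $Y$ be a sample of size $n$ from $g_\xi$. By \eqref{eq:geom}, $I(\xi;Y)\le2nm\lambda\le2m$.

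Fix a density $q$ and $b>0$. By \eqref{eq:geom}, the set $\{z\in F:d_H^2(g_z,q)\le bm\lambda\}$ has diameter at most $\sqrt{32bm}$. A ball of radius $\varrho$ in $\RR^m$ has volume at most $(2\pi e\varrho^2/m)^{m/2}$. Therefore $\xi$ falls in this set with probability at most $2^{11m}(32eb)^{m/2}$, which is at most $e^{-6m}$ for a small absolute constant $b$.

For any estimator $\hat g$, the data processing inequality applied to the event $S=\{d_H^2(g_\xi,\hat g(Y))\le bm\lambda\}$ gives $I(\xi;Y)\ge6m\P(S)-\log2$. So $\P(S)\le1/2$, and the Bayes risk is at least $bm\lambda/2\ge bN\lambda/20$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:color}]
We run the walk of \cite{LM15} in continuous time. Start a standard Brownian motion $(\beta_t)$ in $V$ at the origin. Whenever a coordinate reaches $\pm1$, freeze it, and continue with Brownian increments in the subspace of $V$ on which the frozen coordinates vanish. Let $\tau$ be the first time at which at least $2N/3$ coordinates are frozen.

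Before $\tau$, the current subspace has dimension at least $N/12$. Hence $N\ge\E|\beta_{t\wedge\tau}|^2\ge(N/12)\E(t\wedge\tau)$, so $\E\tau\le12$ and $\P(\tau\le24)\ge1/2$. The martingale $\langle v,\beta_{t\wedge\tau}\rangle$ has quadratic variation at most $t|v|^2$, so $\E\cosh\langle v,\beta_{24\wedge\tau}\rangle\le e^{12|v|^2}$. Let $U'$ have the law of $\beta_\tau$ given $\tau\le24$. It is symmetric, and therefore
\begin{align*}
\E e^{\langle v,U'\rangle}=\E\cosh\langle v,U'\rangle\le1+2(e^{12|v|^2}-1)\le e^{24|v|^2}.
\end{align*}
The coordinates of $U'$ sum to zero, so at most $N/2$ of them equal $1$. Thus at least $2N/3-N/2=N/6$ of them equal $-1$. Finally, let $U$ be the conditional mean of $U'$ given the frozen coordinates and their signs. It has finitely many values and keeps the other properties, by convexity and Jensen's inequality.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:weights}]
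Under DP, the vector $(W_1,\ldots,W_m)$ has density $a^m(1-s_m)^{a-1}\prod_{j<m}(1-s_j)^{-1}$, where $s_j=w_1+\cdots+w_j$. Drop the product and substitute $w=(1-1/n)\pi+y/n$. The probability in (i) is then seen to be at least $a^mn^{1-a-m}\Gamma(a)/\Gamma(a+m)\ge n^{-Cm}$. The variables $-\log\sum_{i>j}W_i$ are the arrival times of a Poisson process with rate $a$. So $J_n-1$ is Poisson with mean $a\log n$, and $\int z^{J_n}d\Pi=zn^{a(z-1)}$.

Under FM, $\Pi(J=m)\ge n^{-Cm}$, and given $J=m$ the event in (i) has probability $n^{-(m-1)}$. Since $J_n\le J$, we have $\int z^{J_n}d\Pi\le ze^{a(z-1)}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:evidence}]
(i) Write $g^*=\sum_{j\le N}w_j\psi_{\vartheta_j}$ and $B_j=B(\vartheta_j,n^{-2})$. Fix $\theta_j\in B_j$ for $j\le N$, and put $q=\sum_{j\le N}w_j\psi_{\theta_j}$ and $d=d_H(g_0,q)$. Then $nd^2\le2\kappa$. Let
\begin{align*}
y_i=\sqrt{q(X_i)/g_0(X_i)},\qquad S=\{i:y_i<1/2\},\qquad \ell=\#S .
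\end{align*}
We assign to the observations in $S$ the atoms $\theta_{N+1},\ldots,\theta_{N+\ell}$, one each. Apply Lemma~\ref{lem:weights}(i) to the vector with entries $(1-\ell/n^2)w_j$, $j\le N$, followed by $\ell$ entries equal to $n^{-2}$. On the event in that lemma, $g_Q\ge(1-1/n)^2q$, and $g_Q\ge(1-1/n)n^{-2}\psi_{\theta_{N+j}}$ for each $j\le\ell$. Integrating over the weights and the atoms beyond the first $N$, and using $(1-1/n)^{2n}\ge1/16$, we get
\begin{align*}
\E_\Pi(\Lambda|\theta_1,\ldots,\theta_N)\ge\frac{n^{-C(N+\ell)}}{16}\prod_{i\notin S}y_i^2\prod_{i\in S}\frac{g_H(X_i)}{n^2g_0(X_i)} .
\end{align*}
On $\Omega$, each factor in the last product is at least $n^{-D-2}/2$. The function $2(1-y)+4(1-y)^2$ dominates $-2\log y$ for $y\ge1/2$ and is positive for $y<1/2$. Also $\ell\le4\sum_i(1-y_i)^2$. Thus, on $\Omega$,
\begin{align}
\label{eq:ev}
-\log\E_\Pi(\Lambda|\theta_1,\ldots,\theta_N)\le C\Big\{N+\sum_{i=1}^n(1-y_i)^2\Big\}\log n+2\Big|\sum_{i=1}^n(1-y_i)\Big| .
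\end{align}
We have $\E_0(1-y_i)=d^2/2$ and $\E_0(1-y_i)^2\le d^2$, so $\E_0|\sum_i(1-y_i)|\le nd^2/2+\sqrt{nd^2}\le3\kappa$. The right side of \eqref{eq:ev} therefore has expectation at most $C\kappa\log n$.

The event $\{\theta_j\in B_j\text{ for all }j\le N\}$ has prior probability at least $n^{-DN}$. By Jensen's inequality, $Z$ is at most $DN\log n$ plus the prior average of the left side of \eqref{eq:ev} given this event. Fubini's theorem completes the proof of (i).

(ii) If $\theta\in\Theta_{n,D}$, the $H$-average of the kernels over $B(\theta,n^{-2})$ is bounded by $n^Dg_H$ and is within $n^{-2}$ of $\psi_\theta$ in $\LL_1$. Hence $\int(\psi_\theta-n^Dg_H)_+\le n^{-2}$. For other $\theta$ the integral is at most one. By convexity, $\int(g_0-n^Dg_H)_+\le2n^{-2}$. On the set in \eqref{eq:tail}, $g_0\le2(g_0-n^Dg_H)$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:test}]
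This is a version in expectation of the square-root argument of \cite{WLP07}. Let $c_l$ be the center of the $l$-th ball, $d_l=(d_H(c_l,g_0)-\eta)_+^2$, and $L_l=\int_{A_l}\Lambda\,d\Pi$.

The successive predictive densities for the prior conditioned on $A_l$ stay in the ball, by convexity. Each has Hellinger affinity at most $1-d_l/2$ with $g_0$. Conditioning successively on the observations gives $\E_0\sqrt{L_l}\le\sqrt{\Pi(A_l)}\,e^{-nd_l/2}$. Thus $S=\sum_le^{(nd_l-b_l)/2}\sqrt{L_l}$ has mean at most one. When $Z<\infty$, we have $\Pi(A_l|\bX_n)=e^ZL_l$, and Jensen's inequality gives
\begin{align*}
\sum_l(nd_l-b_l)\Pi(A_l|\bX_n)\le Z+\log\sum_le^{nd_l-b_l}L_l\le Z+2\log S\le Z_++2S .
\end{align*}
To conclude, use $d_H^2(g_Q,g_0)\le2d_l+8\eta^2$ on $A_l$ when $\Omega$ occurs, and $d_H^2\le2$ otherwise.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:kapprox}]
It is enough to treat $Q$ on $[0,1]$, with $Q_N$ also on $[0,1]$. Indeed, a general $Q$ gives mass at most $Be^{-sj}$ to $[j,j+1)$. For $0\le j\le(\gamma/s)\log N$, approximate its conditional distribution on this interval with $1+\lceil Ne^{-sj/(2\gamma)}\rceil$ in place of $N$. Move the remaining mass, which is at most $BN^{-\gamma}$, to the origin. The bound follows from joint convexity of $d_H^2$. So let $Q$ be supported in $[0,1]$, and put $g=f*Q$.

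\emph{The case $k\le1/2$.}
We use Maurey's method and let $Q_N$ be the empirical measure of $N$ independent draws from $Q$. Put $\rho(x,b)=\min(|x|,x^2/b)$. Then $(\sqrt{b+x}-\sqrt b)^2\le\rho(x,b)$ and $\rho(x+x',b)\le4x^2/b+2|x'|$. If $\xi_j\ge0$ are independent and integrable, splitting each according to whether $\xi_j\le b$ therefore gives
\begin{align*}
\E\,\rho\Big(\sum_j(\xi_j-\E\xi_j),b\Big)\le4\sum_j\E\,\rho(\xi_j,b).
\end{align*}
Apply this at each $y$ with $b=g(y)$. Let $F$ be the distribution function of $Q$. Since $f(u)\ge ke^{-u}$ for $u>0$, we have $g(t+u)\gtrsim F(t)e^{-u}$. Under $Q$, the variable $F(t)$ is stochastically at least as large as a uniform variable. Hence
\begin{align*}
\E\,d_H^2(g,f*Q_N)\lesssim N\int_0^\infty\!\!\int_0^1\rho\big(f(u)/N,ve^{-u}\big)\,dv\,du\lesssim N\int_0^1\Phi(u^{k-1}/N)\,du ,
\end{align*}
where $\Phi(x)=\int_0^1\rho(x,v)\,dv$, and we used $e^uf(u)\lesssim(u\wedge1)^{k-1}$. The increasing function $\Phi$ equals $x$ for $x\ge1$ and $x^2\log(e/x)$ for $x<1$. The last expression in the display is
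\begin{align*}
N^{-k/(1-k)}\int_0^{N^{1/(1-k)}}\Phi(z^{k-1})\,dz .
\end{align*}
This integral is bounded if $k<1/2$ and is $O(\log^2N)$ if $k=1/2$.

\emph{The case $k>1/2$.}
We use moment matching as in \cite{GV01}, locally and with independent randomization. After a preliminary approximation in $\LL_1$, we may assume that $Q$ has finite support. Let $L=\lceil4k\log_2N\rceil$. For $1\le l\le L$, let $Q_l$ be the part of $Q$ between its quantile levels $2^{-l}$ and $2^{1-l}$, splitting atoms if necessary. Let $\tau_l$ be the smallest support point of $Q_l$. For $1\le i\le L$, let $Q_{l,i}$ be the restriction of $Q_l$ to $(\tau_l+2^{-i},\tau_l+2^{1-i}]$. Since $Q([0,\tau_l])\ge2^{-l}$, formula \eqref{eq:f} gives
\begin{align}
\label{eq:background}
g(y)\gtrsim2^{-l}\,2^{-i(k-1)_+}e^{-y},\qquad y\ge\tau_l+2^{-i}.
\end{align}

Put $c=\min(1,2k-1)$ and $M=M_{l,i}=\lceil N2^{-c(l+i)/(4k)}\rceil$. Write $Q_{l,i}$ as a sum of at most $2M$ measures $\mu$, each with mass at most $w=2^{-l}/M$ and support in an interval $[t_0,t_0+h]$, where $h=2^{-i}/M$ and $\tau_l+2^{-i}\le t_0\le1$. To do so, cut the range into $M$ equal intervals and then divide the masses.

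Let $m=\lceil k\rceil$. The nonnegative measures on the support of $\mu$ that share its moments of orders $0,\ldots,m-1$ form a polytope, whose vertices have at most $m$ atoms. So $\mu$ is the mean of a random vertex $\mu'$. The error $\zeta=f*(\mu'-\mu)$ vanishes to the left of $t_0$. By Minkowski's inequality,
\begin{align*}
\int_{t_0}^{t_0+2h}\zeta^2\le4w^2\int_0^{2h}f^2\lesssim w^2h^{2k-1}.
\end{align*}
Since $|f^{(m)}(u)|\lesssim e^{-u}(u\wedge1)^{k-1-m}$, Taylor's formula gives $|\zeta(t_0+u)|\lesssim wh^me^{-u}(u\wedge1)^{k-1-m}$ for $u>2h$. Together these bounds show that $\int\zeta^2(y)e^y\,dy\lesssim w^2h^{2k-1}$. By \eqref{eq:background}, the sum of $\int\zeta^2/g$ over the pieces of $Q_{l,i}$ is at most a constant multiple of
\begin{align*}
M\,w^2h^{2k-1}\,2^{l+i(k-1)_+}\le M^{-2k}2^{-c(l+i)}\le N^{-2k}2^{-c(l+i)/2}.
\end{align*}

Choose all the vertices independently. The errors are centered, so their variances add, and $\E\int(\sum\zeta)^2/g\lesssim N^{-2k}$. Some realization therefore replaces all the $Q_{l,i}$ by $O(\sum_{l,i}M_{l,i})=O(N+L^2)=O(N)$ atoms, with squared Hellinger error $O(N^{-2k})$.

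Finally, move the part of $Q_l$ on $[\tau_l,\tau_l+2^{-L}]$ to $\tau_l$, and move the part of $Q$ below the quantile level $2^{-L}$ to the origin. This uses at most $L+1$ atoms. Since $\|f-f(\cdot-h)\|_1\le2h^{\min(k,1)}$, it changes the mixture by $O(2^{-L/2})=O(N^{-2k})$ in $\LL_1$.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{BW07} F. Balabdaoui and J. A. Wellner. Estimation of a $k$-monotone density: limit distribution theory and the spline connection. \emph{Ann. Statist.}, 35:2536--2564, 2007.

\bibitem{Beck81} J. Beck. Roth's estimate of the discrepancy of integer sequences is nearly sharp. \emph{Combinatorica}, 1:319--325, 1981.

\bibitem{CW26} J. Chen and Y. Wu. Sharp regret-Hellinger bounds for Gaussian empirical Bayes via polynomial approximation. arXiv:2605.02070, 2026.

\bibitem{CLMQZ26} S. Compton, G. Lugosi, J. Mourtada, J. Qian, and N. Zhivotovskiy. Ratio covers of convex sets and optimal mixture density estimation. arXiv:2602.16142, 2026.

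\bibitem{Ferguson73} T. S. Ferguson. A Bayesian analysis of some nonparametric problems. \emph{Ann. Statist.}, 1:209--230, 1973.

\bibitem{GaoV16} F. Gao and A. van der Vaart. Posterior contraction rates for deconvolution of Dirichlet-Laplace mixtures. \emph{Electron. J. Stat.}, 10:608--627, 2016.

\bibitem{GGV00} S. Ghosal, J. K. Ghosh, and A. van der Vaart. Convergence rates of posterior distributions. \emph{Ann. Statist.}, 28:500--531, 2000.

\bibitem{GV01} S. Ghosal and A. van der Vaart. Entropies and rates of convergence for maximum likelihood and Bayes estimation for mixtures of normal densities. \emph{Ann. Statist.}, 29:1233--1263, 2001.

\bibitem{GV07} S. Ghosal and A. van der Vaart. Posterior convergence rates of Dirichlet mixtures at smooth densities. \emph{Ann. Statist.}, 35:697--723, 2007.

\bibitem{GV17} S. Ghosal and A. van der Vaart. \emph{Fundamentals of Nonparametric Bayesian Inference}. Cambridge University Press, 2017.

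\bibitem{LS24} Y. Li and J. W. Siegel. Entropy-based convergence rates of greedy algorithms. arXiv:2304.13332, 2023.

\bibitem{Lo84} A. Y. Lo. On a class of Bayesian nonparametric estimates: I. Density estimates. \emph{Ann. Statist.}, 12:351--357, 1984.

\bibitem{LM15} S. Lovett and R. Meka. Constructive discrepancy minimization by walking on the edges. \emph{SIAM J. Comput.}, 44:1573--1582, 2015.

\bibitem{MWY24} Y. Ma, Y. Wu, and P. Yang. On the best approximation by finite Gaussian mixtures. arXiv:2404.08913, 2024.

\bibitem{Nguyen13} X. Nguyen. Convergence of latent mixing measures in finite and infinite mixture models. \emph{Ann. Statist.}, 41:370--400, 2013.

\bibitem{PW21} Y. Polyanskiy and Y. Wu. Sharp regret bounds for empirical Bayes and compound decision problems. arXiv:2109.03943, 2021.

\bibitem{RR22} V. Reis and T. Rothvoss. Approximate Carath\'eodory bounds via discrepancy theory. arXiv:2207.03614, 2022.

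\bibitem{Rousseau10} J. Rousseau. Rates of convergence for the posterior distributions of mixtures of betas and adaptive nonparametric estimation of the density. \emph{Ann. Statist.}, 38:146--180, 2010.

\bibitem{Royen14} T. Royen. A simple proof of the Gaussian correlation conjecture extended to some multivariate gamma distributions. \emph{Far East J. Theor. Stat.}, 48:139--145, 2014.

\bibitem{Salomond14} J.-B. Salomond. Concentration rate and consistency of the posterior distribution for selected priors under monotonicity constraints. \emph{Electron. J. Stat.}, 8:1380--1404, 2014.

\bibitem{STG13} W. Shen, S. T. Tokdar, and S. Ghosal. Adaptive Bayesian multivariate density estimation with Dirichlet mixtures. \emph{Biometrika}, 100:623--640, 2013.

\bibitem{SX22} J. W. Siegel and J. Xu. Optimal convergence rates for the orthogonal greedy algorithm. \emph{IEEE Trans. Inform. Theory}, 68:3354--3361, 2022.

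\bibitem{Spencer85} J. Spencer. Six standard deviations suffice. \emph{Trans. Amer. Math. Soc.}, 289:679--706, 1985.

\bibitem{WLP07} S. G. Walker, A. Lijoi, and I. Pr\"unster. On rates of convergence for posterior distributions in infinite-dimensional models. \emph{Ann. Statist.}, 35:738--746, 2007.

\bibitem{WG23} K. Wang and S. Ghosal. Bayesian inference for $k$-monotone densities with applications to multiple testing. arXiv:2306.05173, 2023.

\bibitem{WuG08} Y. Wu and S. Ghosal. Kullback Leibler property of kernel mixture priors in Bayesian density estimation. \emph{Electron. J. Stat.}, 2:298--331, 2008.

\end{thebibliography}

\end{document}
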